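\documentclass{article}
\usepackage[margin=0.9in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\infn}[1]{\lVert #1\rVert_{\infty}}
\newcommand{\twon}[1]{\lVert #1\rVert_{2}}
\newcommand{\frob}[1]{\lVert #1\rVert_{F}}
\newcommand{\rown}[1]{\lVert #1\rVert_{\mathrm{row}}}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\Trim}{\operatorname{Trim}}

\title{A Short Proof for Non-convex Robust PCA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the recovery theorem of Netrapalli, Niranjan, Sanghavi, Anandkumar and Jain for
AltProj, which separates a low rank matrix from sparse corruptions by alternating truncated SVD with hard
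thresholding. The difficult step is an entrywise error bound for the truncated SVD. It was originally obtained
by reducing to symmetric matrices and summing a double power series. We obtain it directly for rectangular
matrices, from an exact identity with four terms. The hypotheses, the constants and the conclusions of the
theorem are retained, with no dependence on the condition number, on spectral gaps or on the size of the corruptions.

The theorem as printed needs a correction: we show by an example that its initial threshold can fail. Our proof
applies whenever the base case asserted in the original proof is true, and it applies to every input once the
initial threshold is computed from a trimmed copy of the data.
\end{abstract}

\paragraph{Keywords:} Robust PCA, alternating projections, truncated SVD, entrywise perturbation bounds.

\section{Introduction}

In robust PCA one observes an $m\times n$ matrix $M=L^*+S^*$ and must recover the low rank part $L^*$ and the
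sparse part $S^*$. Convex relaxation does this when $L^*$ is incoherent and the corruptions are spread
out~\cite{CSPW11,CLMW11,HKZ11}. Netrapalli et al.~\cite{NNSAJ14} proposed a much cheaper non-convex method,
AltProj. Their main theorem says that it converges linearly when $L^*$ has rank $r$ and incoherence $\mu$, and
at most a fraction $1/(512\mu^2r)$ of each row and column is corrupted. This fraction is optimal up to the constant.

The method is simple, but its analysis is not. Thresholding acts on single entries, so the error of a truncated
SVD must be controlled entry by entry. Moreover, the truncation rank $k$ may be smaller than $r$, and the
$k$-th singular value need not be separated from the next one. In this paper we show that a few lines of linear algebra
give the required bound.

\subsection{Summary of Contributions}

We reprove Theorem~1 of~\cite{NNSAJ14}. The new ingredient is the proof of the entrywise bound,
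Lemma~\ref{lem:key} below, which replaces Lemma~7 of that paper. It needs no series expansion, no estimates on
powers of the perturbation, and no reduction to the symmetric case. The only perturbation result used anywhere
is Weyl's inequality. The complete proof of the theorem is in Appendix~\ref{app:proof}.

We also correct the statement. The initial threshold of~\cite{NNSAJ14} is proportional to $\sigma_1(M)$, and the
base case of their induction implicitly treats $\sigma_1(M)$ as comparable to $\sigma_1(L^*)$. This does not follow from the
hypotheses, and with that threshold the theorem is false (Proposition~\ref{prop:counter}). We therefore prove the
guarantee for every starting point that satisfies their base case, and we show that a known trimming step
always supplies such a point. The trimming needs no extra input and does not change the order of the running time.

\paragraph{Overview of our techniques:}
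Let $U\Sigma V^\top$ be the rank-$k$ truncation of $A=L^*+E$, where $E$ is sparse and small. The equations
$AV=U\Sigma$ and $A^\top U=V\Sigma$ bound the largest row norms of $U$ and $V$ in terms of each other, and
this shows that both are incoherent. Next, the truncation equals both $AVV^\top$ and $UU^\top A$. We use the first
form for the part of the error orthogonal to the column space of $L^*$, and the second form for the part inside it.
The error becomes a sum of four products, each with a factor of small row norm at either end, and
Cauchy--Schwarz bounds their entries. We never need $U$ or $V$ to be close to the singular vectors of $L^*$.
This is why gaps and condition numbers do not appear.

\subsection{Related Work}

The algorithm and the outer induction are from~\cite{NNSAJ14}. Our Lemmas~\ref{lem:sparse}, \ref{lem:ht}
and~\ref{lem:step} are streamlined rectangular versions of steps in that paper, and we prove them in full.
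Cherapanamjeri et al.~\cite{CGJ17} extend the method to partial observations at the same order of sparsity, again
using a series expansion. Cai et al.~\cite{CCW19} analyze an accelerated variant through the same symmetrization, and
Wang and Wei~\cite{WW24} obtain entrywise bounds for a related iteration by aligning singular vectors. In these two
results the admissible sparsity depends on the condition number and is of order at most $1/r^2$. Lyu et
al.~\cite{LLSWZ26} prove local linear convergence of a similar scheme under gap and contraction assumptions.

The first half of our proof of Lemma~\ref{lem:key} builds on a known idea. Ge et al.~\cite{GJZ17} and Tong et
al.~\cite{TMC21} show that the rank-$r$ SVD of a sparsely perturbed incoherent matrix stays incoherent, with
bounds or hypotheses that involve the condition number. The device of bounding left and right row norms by each other
comes from this line of work. The spectral bound on $(I-UU^\top)L^*$ used in the second half is standard; see
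e.g.~\cite{LHZ21}. We have not seen these combined into a direct entrywise bound for every rank $k$.

Later papers avoid the problem with the initial threshold by tying it to $\sigma_1(L^*)$~\cite{CGJ17,CCW19,WW24}.
The trimming operator is due to Yi et al.~\cite{YPCC16}, and its use for estimating $\sigma_1(L^*)$ is suggested
in~\cite{CGJ17}.

\section{Algorithm}\label{sec:alg}

Throughout, $m\le n$, and $\infn{A}$ is the largest modulus of an entry of $A$. The singular values of $A$ are
$\sigma_1(A)\ge\sigma_2(A)\ge\cdots$, extended by zeros, and $\sigma_j^*=\sigma_j(L^*)$. We write $P_k(A)$ for an
SVD of $A$ truncated after $k$ terms, with ties broken arbitrarily. The operator $HT_\zeta$ sets to zero the entries
of modulus less than $\zeta$. We fix
\begin{equation}\label{eq:params}
\alpha=\frac{1}{512\mu^2r},\qquad \beta=\frac{4\mu^2r}{\sqrt{mn}},\qquad\text{so that}\qquad
\alpha\beta\sqrt{mn}=\frac1{128}.
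\end{equation}
In particular $\beta$ determines $\alpha$. To form $\Trim(M)$, mark $\lfloor\alpha n\rfloor$ entries of largest
modulus in each row and $\lfloor\alpha m\rfloor$ in each column, and set to zero the entries that are marked twice.

\begin{algorithm}[ht]
\caption{$(\widehat L,\widehat S)=\mathrm{AltProj}(M,\epsilon,r,\beta)$}\label{alg}
\begin{algorithmic}[1]
\STATE $s=\sigma_1(\Trim(M))$, \quad $S^{(0)}=HT_{\beta s}(M)$
\FOR{stage $k=1$ to $r$}
\STATE $x=\max\{2,\ n\beta\twon{M-S^{(0)}}/\epsilon\}$, \quad $T=\lfloor10\ln x\rfloor$
\FOR{$t=0$ to $T-1$}
\STATE $\zeta=\beta\left(\sigma_{k+1}(M-S^{(t)})+2^{-t}\sigma_k(M-S^{(t)})\right)$
\STATE $L^{(t+1)}=P_k(M-S^{(t)})$, \quad $S^{(t+1)}=HT_\zeta(M-L^{(t+1)})$
\ENDFOR
\STATE \textbf{if} $\beta\sigma_{k+1}(M-S^{(T)})<\epsilon/(2n)$ \textbf{then return} $L^{(T)},S^{(T)}$
\textbf{else} $S^{(0)}=S^{(T)}$
\ENDFOR
\STATE \textbf{return} $L^{(T)},S^{(T)}$
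\end{algorithmic}
\end{algorithm}

\textbf{Differences from the printed algorithm:}
The one substantive change is in line~1, where~\cite{NNSAJ14} takes $s=\sigma_1(M)$. The rest is bookkeeping.
Their pseudo-code applies the stopping test to $\sigma_{k+1}(L^{(t+1)})$, which is always zero; line~8 is the test
that their proof analyzes in its termination case. We omit a last inner iteration whose result they discard. The
maximum in line~3 keeps $T$ positive when $\epsilon$ is large. Our proof also works for any larger $T$.

\textbf{Complexity:}
Trimming takes $O(mn)$ operations by linear-time selection. After that, there are at most $r$ stages of $T$
iterations each, as in~\cite{NNSAJ14}.

\section{Analysis}\label{sec:analysis}

Call an $m\times n$ matrix \emph{$a$-sparse} if it has at most $an$ non-zero entries in each row and at most $am$
in each column. The assumptions are those of~\cite{NNSAJ14}.
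\begin{enumerate}
\item[(L1)] $L^*$ has rank at most $r$.
\item[(L2)] In the SVD $L^*=U^*\Sigma^*V^{*\top}$, the rows of $U^*$ have Euclidean norm at most $\mu\sqrt{r/m}$,
and those of $V^*$ have Euclidean norm at most $\mu\sqrt{r/n}$.
\item[(S1)] $S^*$ is $\alpha$-sparse, with $\alpha$ as in~\eqref{eq:params}.
\end{enumerate}

\begin{theorem}[Noiseless Recovery]\label{thm:main}
Let $M=L^*+S^*$ satisfy (L1), (L2) and (S1), let $\beta$ be as in~\eqref{eq:params}, and let $\epsilon>0$. Then
Algorithm~\ref{alg} returns matrices with
\[
\frob{\widehat L-L^*}\le\epsilon,\qquad \infn{\widehat S-S^*}\le\frac{\epsilon}{\sqrt{mn}},\qquad
\supp(\widehat S)\subseteq\supp(S^*).
\]
The same holds if line~1 uses any $s\in[\sigma_1^*/3,\,3\sigma_1^*]$, or more generally if it is replaced by any
$S^{(0)}$ with
\begin{equation}\label{eq:init}
\supp(S^{(0)})\subseteq\supp(S^*)\qquad\text{and}\qquad\infn{S^{(0)}-S^*}\le4\beta(\sigma_1^*+\sigma_2^*).
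\end{equation}
\end{theorem}

\textbf{Remark (the original initialization):}
The base case asserted in~\cite{NNSAJ14} is~\eqref{eq:init} with the smaller bound
$2\beta(2\sigma_1^*+\sigma_2^*)$. So Theorem~\ref{thm:main} covers the choice $s=\sigma_1(M)$ on every input for
which that assertion is true. Appendix~\ref{app:counter} gives an input for which both the assertion and the
conclusion fail with this choice.

\subsection{Proof Sketch}

\textbf{Step I: Bound the entries of the error of a truncated SVD.}
This is the only step that is not routine.

\begin{lemma}\label{lem:key}
Let $L^*$ satisfy (L2), let $0<\eta\le\sigma_k^*/4$, and let $E$ be $\alpha$-sparse with
$\alpha\sqrt{mn}\,\infn{E}\le\eta$. Then
\[
\infn{P_k(L^*+E)-L^*}\le\frac\beta4\left(\sigma^*_{k+1}+10\eta\right).
\]
\end{lemma}

\textbf{Step II: Contract within a stage.}
Put $g_t=\sigma^*_{k+1}+2^{-t}\sigma_k^*$. If $S^{(t)}$ has no false non-zeros and has entrywise error at most
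$4\beta g_t$, then Step~I bounds the entrywise error of $L^{(t+1)}$ by $\beta g_t/3$. The threshold is close to
$\beta g_t$, so $S^{(t+1)}$ has no false non-zeros and has error at most $\frac32\beta g_t\le4\beta g_{t+1}$.

\textbf{Step III: Stop or pass to the next stage.}
At the end of a stage, either the test succeeds and the errors are small enough, or it fails and the errors are
of order $\beta\sigma^*_{k+1}$, which is what the next stage requires.

\section{Conclusion}

The guarantee for AltProj follows from the incoherence of the computed singular vectors and one identity for the
error. We have not treated the noisy variant, Theorem~2 of~\cite{NNSAJ14}, whose support claim would have to be
restated first. Indeed, a single small spike may be read as noise with $S^*=0$, or as $S^*$ with no noise. The
support claim demands $\widehat S=0$ in the first reading, while the noiseless theorem demands $\widehat S\ne0$ in
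the second once $\epsilon$ is small. It would be interesting to know whether our identity also shortens the
analysis under partial observations, where the perturbation is no longer sparse.

\appendix

\section{Proof of Theorem~\ref{thm:main}}\label{app:proof}

We use Weyl's inequality~\cite{Bha97}: $|\sigma_j(A+E)-\sigma_j(A)|\le\twon{E}$ for all $j$.

For a matrix $Y$ with $d$ rows, define the norm
\[
\rown{Y}=\frac{\sqrt d}{\mu\sqrt r}\,\max_i\twon{e_i^\top Y}.
\]
Then (L2) says that $\rown{U^*}\le1$ and $\rown{V^*}\le1$. Clearly $\rown{YB}\le\rown{Y}\twon{B}$. If $Y$ has $m$
rows and $Z$ has $n$ rows, Cauchy--Schwarz gives
\begin{equation}\label{eq:cs}
\infn{YBZ^\top}\le\frac\beta4\,\rown{Y}\,\twon{B}\,\rown{Z}.
\end{equation}
In particular $\infn{L^*}\le\beta\sigma_1^*/4$.

The first lemma says that a sparse matrix acts boundedly in both the spectral norm and the row norm.

\begin{lemma}\label{lem:sparse}
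Let $E\in\R^{m\times n}$ be $a$-sparse with $a\sqrt{mn}\,\infn{E}\le\eta$. Then $\twon{E}\le\eta$. Moreover,
$\rown{EZ}\le\eta\rown{Z}$ and $\rown{E^\top Y}\le\eta\rown{Y}$ for all $Z$ with $n$ rows and $Y$ with $m$ rows.
\end{lemma}

\begin{proof}
For unit vectors $y,z$, Cauchy--Schwarz over $(i,j)\in\supp(E)$ gives
$|y^\top Ez|\le\infn{E}\sqrt{an}\sqrt{am}\le\eta$. Each row of $EZ$ is a combination of at most $an$ rows of $Z$,
with coefficients of modulus at most $\infn{E}$. Hence $\rown{EZ}\le\sqrt{m/n}\cdot an\infn{E}\rown{Z}\le\eta\rown{Z}$.
The last bound follows by transposition.
\end{proof}

We can now prove the entrywise bound.

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Put $A=L^*+E$ and $P_k(A)=U\Sigma V^\top$, with $\Sigma$ of size $k\times k$. Let $\Pi=U^*U^{*\top}$, so that
$\Pi L^*=L^*$. By Lemma~\ref{lem:sparse} and Weyl's inequality, $\sigma_k(A)\ge3\eta$.

\emph{The computed singular vectors are incoherent.}
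Let $W=EV\Sigma^{-1}$. By Lemma~\ref{lem:sparse}, $\twon{W}\le\frac13$ and $\rown{W}\le\frac13\rown{V}$. Since
$AV=U\Sigma$, we have $U-W=L^*V\Sigma^{-1}$, and so $U=\Pi(U-W)+W$. Therefore
\[
\rown{U}\le\rown{U^*}\twon{U-W}+\rown{W}\le\tfrac43+\tfrac13\rown{V}.
\]
Transposing gives the same inequality with $U$ and $V$ exchanged. Hence $\rown{U}\le2$ and $\rown{V}\le2$.

\emph{The error has four terms.}
Let $D=P_k(A)-L^*$. From $P_k(A)=AVV^\top$ and from $P_k(A)=UU^\top A$ we get, respectively,
\[
(I-\Pi)D=(I-\Pi)EVV^\top\qquad\text{and}\qquad \Pi D=\Pi UU^\top E-\Pi R,\quad\text{where } R=(I-UU^\top)L^*.
\]
Adding these and using $R=RV^*V^{*\top}$,
\[
D=(EV)\,V^\top-U^*\,(U^{*\top}EV)\,V^\top+U^*\,(U^{*\top}U)\,(E^\top U)^\top-U^*\,(U^{*\top}RV^*)\,V^{*\top}.
\]
By Lemma~\ref{lem:sparse}, $\rown{EV}\le2\eta$ and $\rown{E^\top U}\le2\eta$. Also
\[
\twon{R}\le\twon{(I-UU^\top)A}+\twon{E}\le\sigma_{k+1}(A)+\eta\le\sigma^*_{k+1}+2\eta .
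\]
Applying~\eqref{eq:cs} to the four terms in order gives
$\infn{D}\le\frac\beta4\left(4\eta+2\eta+2\eta+(\sigma^*_{k+1}+2\eta)\right)$.
\end{proof}

The next lemma describes the thresholding step.

\begin{lemma}\label{lem:ht}
If $\infn{L-L^*}<\zeta$, then $S=HT_\zeta(M-L)$ satisfies $\supp(S)\subseteq\supp(S^*)$ and
$\infn{S-S^*}\le\zeta+\infn{L-L^*}$.
\end{lemma}

\begin{proof}
We have $M-L=S^*+(L^*-L)$. Outside $\supp(S^*)$ its entries have modulus less than $\zeta$, so they are set to zero.
Thresholding moves no entry by more than $\zeta$.
\end{proof}

Call $S$ \emph{$g$-accurate} if $\supp(S)\subseteq\supp(S^*)$ and $\infn{S-S^*}\le4\beta g$. In that case $E=S^*-S$
is $\alpha$-sparse and $M-S=L^*+E$. So~\eqref{eq:params}, Lemma~\ref{lem:sparse} and Weyl's inequality give
\begin{equation}\label{eq:acc}
\alpha\sqrt{mn}\,\infn{E}\le\frac g{32}\qquad\text{and}\qquad
|\sigma_j(M-S)-\sigma_j^*|\le\frac g{32}\quad\text{for all }j.
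\end{equation}
The following lemma analyzes one iteration of stage $k$.

\begin{lemma}\label{lem:step}
Let $\sigma_k^*>0$ and $g_t=\sigma^*_{k+1}+2^{-t}\sigma_k^*$. If $S^{(t)}$ is $g_t$-accurate, then
$\infn{L^{(t+1)}-L^*}\le\beta g_t/3$ and $S^{(t+1)}$ is $\frac38g_t$-accurate. In particular, $S^{(t+1)}$ is
$g_{t+1}$-accurate.
\end{lemma}

\begin{proof}
By~\eqref{eq:acc}, Lemma~\ref{lem:key} applies with $\eta=g_t/32\le\sigma_k^*/16$. It gives
$\infn{L^{(t+1)}-L^*}\le\frac\beta4(1+\frac{10}{32})g_t\le\beta g_t/3$. Again by~\eqref{eq:acc}, the threshold
satisfies $|\zeta-\beta g_t|\le\beta g_t/16$. So Lemma~\ref{lem:ht} applies, and gives the support inclusion together
with $\infn{S^{(t+1)}-S^*}\le(\frac{17}{16}+\frac13)\beta g_t\le\frac32\beta g_t$. Finally, $g_{t+1}\ge g_t/2$.
\end{proof}

The last lemma supplies the base case.

\begin{lemma}\label{lem:init}
If $\sigma_1^*/3\le s\le3\sigma_1^*$, then $S^{(0)}=HT_{\beta s}(M)$ satisfies~\eqref{eq:init}. The number
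$s=\sigma_1(\Trim(M))$ lies in this range.
\end{lemma}

\begin{proof}
If $L^*=0$, then $s=0$ and $S^{(0)}=S^*$. Otherwise $\infn{L^*}\le\beta\sigma_1^*/4<\beta s$, and the first claim
is Lemma~\ref{lem:ht} with $L=0$.

Consider an entry that survives trimming. It is unmarked in its row or in its column, say in its row. Then it is
the smallest in modulus of $\lfloor\alpha n\rfloor+1$ entries of that row, one of which lies outside $\supp(S^*)$.
Hence $\infn{\Trim(M)}\le\infn{L^*}$. The matrix $\Trim(M)-L^*$ vanishes except at corrupted or trimmed positions,
so it is $2\alpha$-sparse. By Lemma~\ref{lem:sparse} and Weyl's inequality,
$|\sigma_1(\Trim(M))-\sigma_1^*|\le2\alpha\sqrt{mn}\cdot2\infn{L^*}\le\sigma_1^*/128$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:init} we may assume~\eqref{eq:init}. If $L^*=0$, then $S^{(0)}=M$ and every iterate equals
$(0,M)=(L^*,S^*)$. So let $L^*\ne0$. We show by induction that every stage $k$ that is entered starts with
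\begin{equation}\label{eq:inv}
\sigma_k^*>0\qquad\text{and}\qquad S^{(0)}\text{ is }(\sigma_k^*+\sigma^*_{k+1})\text{-accurate}.
\end{equation}
For $k=1$ this is~\eqref{eq:init}. Assume it for stage $k$, and put $g=g_{T-1}$. Applying Lemma~\ref{lem:step} for
$t=0,\dots,T-1$ shows that
\begin{equation}\label{eq:end}
\infn{L^{(T)}-L^*}\le\tfrac13\beta g,\qquad\infn{S^{(T)}-S^*}\le\tfrac32\beta g,\qquad
\supp(S^{(T)})\subseteq\supp(S^*).
\end{equation}
Let $\tau=\epsilon/(2n\beta)$ and $\lambda=\sigma_{k+1}(M-S^{(T)})$, so that the stopping test reads $\lambda<\tau$.
By~\eqref{eq:acc} and~\eqref{eq:inv}, $\twon{M-S^{(0)}}\ge\frac{15}{16}\sigma_1^*$. Since $x\ge2$, we get
$2^T\ge x^{6.9}/2\ge18x\ge8\sigma_1^*/\tau$. Hence $2^{1-T}\sigma_k^*\le\tau/4$. As $S^{(T)}$ is $g$-accurate,
\eqref{eq:acc} now gives
\[
0\le g-\sigma^*_{k+1}\le\frac\tau4\qquad\text{and}\qquad|\lambda-g|\le\frac g{32}+\frac\tau4 .
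\]
\begin{enumerate}
\item \textbf{The algorithm stops ($\lambda<\tau$).} Then $g\le\frac{40}{31}\tau\le\frac43\tau$, that is,
$\beta g\le2\epsilon/(3n)$. By~\eqref{eq:end}, both entrywise errors are at most $\epsilon/n\le\epsilon/\sqrt{mn}$,
and the support is as claimed. Also $\frob{\widehat L-L^*}\le\sqrt{mn}\,\infn{\widehat L-L^*}\le\epsilon$.

\item \textbf{The algorithm continues ($\lambda\ge\tau$).} Then $g\ge\frac8{11}\tau\ge\tau/2$, so
$\sigma^*_{k+1}\ge g/2>0$. By (L1) this forces $k<r$. By~\eqref{eq:end},
$\infn{S^{(T)}-S^*}\le3\beta\sigma^*_{k+1}$, so~\eqref{eq:inv} holds for stage $k+1$.
\end{enumerate}
The second case cannot occur at $k=r$, so the first case occurs at some stage. This proves the theorem.
\end{proof}

\section{Failure of the original initial threshold}\label{app:counter}

This section is not needed for the proof. It shows that some change to the printed statement is unavoidable,
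because sparse corruptions can cancel most of the spectral norm of $L^*$.

\begin{proposition}\label{prop:counter}
There are $L^*$ and $S^*$ satisfying (L1), (L2) and (S1), with $\mu=r=1$ and $\frob{L^*}=1$, for which AltProj
started with $s=\sigma_1(M)$ returns $\widehat L=0$, whatever the number of iterations.
\end{proposition}

\begin{proof}
Let $q=512$ and $m=n=q^2+q+1$. Let $J$ be the all-ones matrix, and let $B$ be the point--line incidence matrix of
the projective plane over $\mathbb F_q$. Each row and column of $B$ has $q+1$ ones, and $BB^\top=qI+J$. Take
\[
L^*=\frac Jn,\qquad S^*=-\frac B{q+1}.
\]
Then (L1) and (L2) hold with $\mu=r=1$, and (S1) holds because $512(q+1)\le n$. We have
\[
MM^\top=\frac{qI+J}{(q+1)^2}-\frac Jn=\frac q{(q+1)^2}\left(I-\frac Jn\right),
\]
so $\sigma_1(M)=\sqrt q/(q+1)<1/4$. Since $\beta=4/n$, the initial threshold is less than $1/n$. Every entry of $M$
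is $\frac1n$ or $\frac1n-\frac1{q+1}$, and so has modulus at least $1/n$. Hence $S^{(0)}=M$. From then on
$M-S^{(t)}=0$ and $\zeta=0$, so every iterate equals $(0,M)$.
\end{proof}

\end{document}
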